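\documentclass[11pt]{article}

\usepackage{amsfonts, amsmath, amsthm, mathrsfs, enumitem, hyperref}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\fR}{\mathfrak{R}}
\newcommand{\Var}{\text{\rm Var}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{The $\Phi$-Ribbon as a Jensen Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $\Phi$-ribbon is a measure of correlation that generalizes the hypercontractivity ribbon and the maximal correlation ribbon. Beigi and Gohari, who introduced it, proved that it satisfies data processing and tensorization. We give a simpler proof of this theorem in its full generality. One identity shows that a point lies in the $\Phi$-ribbon exactly when an explicit function obeys Jensen's inequality on a certain class of random vectors. Both properties then follow by taking an expectation in two stages. We also give a short proof that the $\Phi$-ribbon determines the $\Phi$-strong data processing inequality constant.
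\end{abstract}

\tableofcontents

\section{Introduction}

Suppose that $k$ parties observe i.i.d.\ copies of correlated random variables $X_1,\dots,X_k$, and wish to produce a sample of another distribution without communicating~\cite{KA}. To show that they cannot, one looks for a measure of correlation that local channels do not increase (\emph{data processing}) and that independent copies do not change (\emph{tensorization}).

\paragraph{Hypercontractivity ribbon:}
A classical example is the hypercontractivity ribbon (HC~ribbon) of Ahlswede and G\'acs~\cite{AG}. It consists of those $(\lambda_1,\dots,\lambda_k)\in[0,1]^k$ for which
\begin{align}\label{eq:HC}
\E\Big[\prod_i g_i^{\lambda_i}\Big]\leq \prod_i (\E g_i)^{\lambda_i}
\end{align}
for all positive functions $g_i=g_i(X_i)$. A larger ribbon means weaker correlation. Both properties are easy for this ribbon, because~\eqref{eq:HC} moves an expectation inside a fixed function, and such an inequality can be iterated (see, e.g.,~\cite[Section 10.2]{YT}).

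\paragraph{$\Phi$-ribbon:}
Let $H_\Phi(f)=\E[\Phi(f)]-\Phi(\E f)$. Beigi and Gohari~\cite{BG} defined the $\Phi$-ribbon by the requirement that
\begin{align}\label{eq:ribbon}
H_\Phi(f)\geq \sum_{i=1}^k\lambda_i H_\Phi(\E[f|X_i])
\end{align}
for all $f=f(X_1,\dots,X_k)$. Their main theorem~\cite[Theorem 12]{BG} establishes data processing and tensorization for every $\Phi$ in a class $\mathscr F$ recalled below. Wang and Gohari~\cite{WG} have since extended it to matrix-valued functions.

The proof in~\cite{BG}, the simplest earlier one that we know for general $\Phi$, goes through a calculus of conditional $\Phi$-entropies. It uses their chain rule, a three-part lemma comparing them under independence and along Markov chains~\cite[Lemma 7]{BG}, and a superadditivity inequality obtained from that lemma by telescoping~\cite[Proposition 11]{BG}. These tools are then assembled in a separate argument for each property.

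\paragraph{Our contributions:}
We show that~\eqref{eq:ribbon}, like~\eqref{eq:HC}, amounts to moving an expectation inside a fixed function. It is equivalent to $\E[J(F)]\geq J(\E F)$ for an explicit function $J$ and all vectors $F=(f,g_1(X_1),\dots,g_k(X_k))$. Data processing and tensorization then become two instances of
$$\E[J(F)]\geq \E\big[J(\E[F|X_1,\dots,X_k])\big]\geq J(\E F).$$
None of the tools listed above is needed. The whole argument consists of the proofs of Theorems~\ref{thm:jensen} and~\ref{thm:main}, and the only outside fact it uses is Jensen's inequality. For $\Phi(t)=t^2$, completing a square in $J$ also gives the alternative characterization of the maximal correlation ribbon in~\cite[Theorem 25]{BG}.

Section~\ref{sec:sdpi} is independent of this argument. It gives a short proof of the other principal result of~\cite{BG}, which expresses the strong data processing constant in terms of the ribbon.

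\paragraph{Related work:}
Our proof combines two known ideas. The first is the variational formula for $\Phi$-entropy~\cite{BBLM, Chafai}, which is dual to the convexity of $H_\Phi$~\cite{LO}; see~\cite{WG2} for a variational formula for conditional $\Phi$-mutual information. Identity~\eqref{eq:identity} below, which we prove directly, amounts to applying this formula to each $\E[f|X_i]$. For $\Phi(t)=t\ln t$ it gives the equivalence of~\eqref{eq:HC} and~\eqref{eq:ribbon} due to Carlen and Cordero-Erausquin~\cite{CCE} (see also Nair~\cite{Nair}). The second idea is that Jensen-type inequalities pass to product spaces by iteration, as in the study of noise stability~\cite{DMN, Ledoux}. What we add is that every $\Phi$-ribbon has this form, provided that $f$ is kept as one of the arguments of $J$.

\section{Preliminaries}

As in~\cite{BG}, random variables take values in finite sets. We write $X_{[k]}=(X_1,\dots,X_k)$ and $\lambda_{[k]}=(\lambda_1,\dots,\lambda_k)$. Expectations of vectors are taken entrywise.

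Throughout, $\Phi$ is a continuous, convex, non-affine function on an interval $I$, and is smooth on the interior $I^\circ$. We do not ask for derivatives at the endpoints, so that examples such as $t\ln t$ on $[0,\infty)$ are covered. For $s,t\in I^\circ$ let
$$T(s,t)=\Phi(t)+\Phi'(t)(s-t),\qquad D(s,t)=\Phi(s)-T(s,t).$$
Thus $T(\cdot,t)$ is the tangent line of $\Phi$ at $t$, and $D$ is the Bregman divergence. Note that $T$ is affine in $s$, and that $D(t,t)=0$.

The class $\mathscr F$ is defined in~\cite[Definition 6]{BG} by any one of six equivalent conditions (see~\cite[Exercise 14.2]{BLM}). We recall three of them.

\begin{definition}\label{def:F}
The function $\Phi$ belongs to $\mathscr F$ if one of the following equivalent conditions holds:
\begin{enumerate}[label={\rm(\alph*)}]
\item $p\Phi(s)+(1-p)\Phi(t)-\Phi(ps+(1-p)t)$ is jointly convex in $(s,t)$ for each $p\in[0,1]$.
\item $D$ is jointly convex.
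\item $\Phi''>0$ and $1/\Phi''$ is concave on $I^\circ$.
\end{enumerate}
\end{definition}

Section~\ref{sec:ribbon} uses only (b), and Section~\ref{sec:sdpi} only (c). The proof in~\cite{BG} starts from (a). To pass from (a) to (b), divide by $p$ and let $p\to0$.

\section{$\Phi$-ribbon}\label{sec:ribbon}

In this section we rewrite the $\Phi$-ribbon as a Jensen inequality and deduce the main theorem.

\begin{definition}[\cite{BG}]
For $\Phi\in\mathscr F$, the $\Phi$-ribbon $\fR_\Phi(X_{[k]})$ is the set of $\lambda_{[k]}\in[0,1]^k$ such that~\eqref{eq:ribbon} holds for every $I$-valued function $f$ of $X_{[k]}$.\footnote{In~\cite{BG} the bound $\lambda_i\leq1$ is deduced from~\eqref{eq:ribbon}, which is possible whenever $X_i$ is not constant. Like~\cite{WG}, we put it in the definition so as to cover constant variables too.}
\end{definition}

It is enough to check~\eqref{eq:ribbon} for $I^\circ$-valued functions: replace $f$ by $(1-\epsilon)f+\epsilon c$ with $c\in I^\circ$, and let $\epsilon\to0$.

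By a \emph{test vector} for $X_{[k]}$ we mean a vector of $I^\circ$-valued functions of the form
$$F=\big(f(X_{[k]}),\,g_1(X_1),\dots,g_k(X_k)\big).$$
Given $\lambda_{[k]}\in[0,1]^k$, define
$$J(s,t_1,\dots,t_k)=\Phi(s)-\sum_{i=1}^k\lambda_i\,T(s,t_i).$$

\begin{theorem}\label{thm:jensen}
Let $\Phi\in\mathscr F$ and $\lambda_{[k]}\in[0,1]^k$. Then $\lambda_{[k]}\in\fR_\Phi(X_{[k]})$ if and only if
\begin{align}\label{eq:jensen}
\E[J(F)]\geq J(\E F)
\end{align}
for every test vector $F$ for $X_{[k]}$.
\end{theorem}

\begin{proof}
Let $f_i=\E[f|X_i]$. Since $T$ is affine in its first argument and $g_i$ is a function of $X_i$, we have $\E[T(f,g_i)]=\E[T(f_i,g_i)]$. Also $\E f=\E f_i$. Substituting $T(s,t)=\Phi(s)-D(s,t)$ therefore gives
\begin{align}\label{eq:identity}
\E[J(F)]-J(\E F)=H_\Phi(f)-\sum_i\lambda_iH_\Phi(f_i)+\sum_i\lambda_i\Big(\E[D(f_i,g_i)]-D(\E f_i,\E g_i)\Big).
\end{align}
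The last sum is non-negative because $D$ is convex, and it vanishes when $g_i=f_i$ for all $i$. So, for each $f$, inequality~\eqref{eq:jensen} holds for all $g_1,\dots,g_k$ if and only if~\eqref{eq:ribbon} holds.
\end{proof}

We now come to the main theorem.

\begin{theorem}[{\cite[Theorem 12]{BG}}]\label{thm:main}
Let $\Phi\in\mathscr F$.
\begin{enumerate}[label={\rm(\roman*)}]
\item Data processing: if $p(y_{[k]}|x_{[k]})=\prod_{i=1}^kp(y_i|x_i)$, then
$$\fR_\Phi(X_{[k]})\subseteq\fR_\Phi(Y_{[k]}).$$
\item Tensorization: if $p(x_{[k]},y_{[k]})=p(x_{[k]})p(y_{[k]})$, then
$$\fR_\Phi(X_1Y_1,\dots,X_kY_k)=\fR_\Phi(X_{[k]})\cap\fR_\Phi(Y_{[k]}).$$
\end{enumerate}
\end{theorem}

\begin{proof}
Let $Z_i=(X_i,Y_i)$. A test vector for $X_{[k]}$ or for $Y_{[k]}$ is also one for $Z_{[k]}$, so Theorem~\ref{thm:jensen} gives $\fR_\Phi(Z_{[k]})\subseteq\fR_\Phi(X_{[k]})\cap\fR_\Phi(Y_{[k]})$. Take $\lambda_{[k]}\in\fR_\Phi(X_{[k]})$, and in case (ii) assume also that $\lambda_{[k]}\in\fR_\Phi(Y_{[k]})$. Both parts follow if $\lambda_{[k]}\in\fR_\Phi(Z_{[k]})$. We prove this by showing that every test vector $F$ for $Z_{[k]}$ satisfies
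\begin{align}\label{eq:two-steps}
\E[J(F)]\geq\E\big[J(\E[F|X_{[k]}])\big]\geq J(\E F).
\end{align}
In both cases $\E[g_i(X_i,Y_i)|X_{[k]}]$ depends only on $X_i$. Hence $\E[F|X_{[k]}]$ is a test vector for $X_{[k]}$, and the second inequality is~\eqref{eq:jensen}. For the first one, condition on $X_{[k]}=x_{[k]}$, so that $F$ becomes a test vector in the variables $y_{[k]}$. We must show that~\eqref{eq:jensen} holds under the conditional distribution of $Y_{[k]}$.

In case (ii) this distribution is $p(y_{[k]})$, and the inequality holds because $\lambda_{[k]}\in\fR_\Phi(Y_{[k]})$.

In case (i) it is a product distribution. Let $\E_i$ denote the average over $y_i\sim p(\cdot|x_i)$. Only the entries $f$ and $g_i$ of $F$ depend on $y_i$, and
$$J=(1-\lambda_i)\Phi(s)+\lambda_iD(s,t_i)-\sum_{j\neq i}\lambda_jT(s,t_j)$$
is convex in the pair $(s,t_i)$, the last sum being affine in $s$. Thus $\E_i[J(F)]\geq J(\E_iF)$. Since $\E_iF$ is again a test vector, we can do this for $i=1,\dots,k$ in turn, and obtain $\E_k\cdots\E_1[J(F)]\geq J(\E_k\cdots\E_1F)$.
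\end{proof}

\subsection{Examples}

For the two classical choices of $\Phi$, one can eliminate $f$ from~\eqref{eq:jensen}.

\begin{example}
For $\Phi(t)=t^2$ on $\mathbb R$, the $\Phi$-ribbon is the maximal correlation ribbon of~\cite{BG15}. Here $T(s,t)=2st-t^2$, and completing the square gives
$$\E[J(F)]-J(\E F)=\Var\Big[f-\sum_i\lambda_ig_i\Big]+\sum_i\lambda_i\Var[g_i]-\Var\Big[\sum_i\lambda_ig_i\Big].$$
The minimum over $f$ is attained at $f=\sum_i\lambda_ig_i$. So the ribbon is described by the inequalities $\Var[\sum_i\lambda_ig_i]\leq\sum_i\lambda_i\Var[g_i]$. Written in terms of the functions $\lambda_ig_i$, this is~\cite[Theorem 25]{BG}.
\end{example}

\begin{example}
For $\Phi(t)=t\ln t$, the function $J$ equals $s\ln\big(s/\prod_it_i^{\lambda_i}\big)$ up to linear terms. With $G=\prod_ig_i^{\lambda_i}$, inequality~\eqref{eq:jensen} reads
$$\E\Big[f\ln\frac fG\Big]\geq(\E f)\ln\frac{\E f}{\prod_i(\E g_i)^{\lambda_i}}.$$
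By the log-sum inequality the left side is at least $(\E f)\ln(\E f/\E G)$, with equality for $f=G$. So~\eqref{eq:jensen} holds for all $f$ if and only if~\eqref{eq:HC} holds.
\end{example}

\section{Strong data processing inequalities}\label{sec:sdpi}

We now take $k=2$. The following constant is the version used in~\cite{BG} of one studied by Raginsky~\cite{Raginsky}.

\begin{definition}
The $\Phi$-strong data processing inequality constant $\eta_\Phi(X,Y)$ is the least $\eta\geq0$ such that $H_\Phi(\E[g|Y])\leq\eta H_\Phi(g)$ for all $I$-valued functions $g=g(X)$.
\end{definition}

By Jensen's inequality, $\eta_\Phi(X,Y)\leq1$.

\begin{theorem}[\cite{BG, WG}]\label{thm:sdpi}
For every $\Phi\in\mathscr F$,
$$\eta_\Phi(X,Y)=\inf\Big\{\frac{1-\lambda_1}{\lambda_2}:\ (\lambda_1,\lambda_2)\in\fR_\Phi(X,Y),\ \lambda_2\neq0\Big\}.$$
\end{theorem}

This was proved for compact $I$ in~\cite[Theorem 20]{BG}, by extracting two successive subsequences and expanding to second order. Wang and Gohari~\cite{WG} removed the compactness assumption. They deduce the theorem from an inequality like the one in the next lemma, and we make the same deduction. Their inequality has an explicit constant, which they obtain by estimating the terms of a Bregman expansion against the quadratic forms $\Phi''(u)h^2$. We do not track the constant. Instead we observe that, after rescaling, $\Phi''$ lies between the second derivatives of $t^2/2$ and of the negative binary entropy.

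\begin{lemma}\label{lem:stability}
Let $\Phi\in\mathscr F$ and fix $p_{XY}$. For every $\delta>0$ there is $K\geq1$ such that for every $I^\circ$-valued $f=f(X,Y)$, with $g=\E[f|X]$, we have
\begin{align}\label{eq:stability}
H_\Phi(\E[f|Y])-H_\Phi(\E[g|Y])\leq\delta H_\Phi(f)+K\big(H_\Phi(f)-H_\Phi(g)\big).
\end{align}
\end{lemma}

\begin{proof}
Let $\mu$ be the least positive value of $p(x,y)$. The function $\ell(t)=|\ln\frac t{1-t}|$ has integral $2\ln2<2$ over $[0,1]$. Choose $d\in(0,1]$ so that its integral over any subinterval of length at most $d$ is at most $\delta\mu/4$, and let $K=4/d^2$.

We may assume that $f$ is not constant on the support of $p_{XY}$. Let $a<b$ be its extreme values there. Replace $f$ by $(f-a)/(b-a)$, and $\Phi(t)$ by $c\,\Phi(a+(b-a)t)+c't$ with $c>0$. This multiplies both sides of~\eqref{eq:stability} by $c$ and preserves condition (c) of Definition~\ref{def:F}. So we may assume that the extreme values of $f$ are $0$ and $1$, that $\min_{[0,1]}\Phi''=1$, and that $\Phi'(1/2)=0$. A positive concave function on $[0,1]$ with maximum $1$ is at least $\min\{t,1-t\}\geq t(1-t)$. Applying this to $1/\Phi''$ gives
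$$1\leq\Phi''(t)\leq\frac1{t(1-t)},\qquad 0<t<1.$$

By the lower bound, $\Phi(t)-t^2/2$ is convex on $[0,1]$. Jensen's inequality, used once without conditioning and once given $X$, yields
\begin{align}\label{eq:lower}
H_\Phi(f)\geq\frac12\Var[f]\geq\frac\mu4,\qquad H_\Phi(f)-H_\Phi(g)\geq\frac12\E[(f-g)^2].
\end{align}
Here $\Var[f]\geq\mu/2$ because each of the values $0$ and $1$ has probability at least $\mu$.

Integrating the upper bound from $1/2$ gives $|\Phi'|\leq\ell$. Treating the cases $|s-t|\leq d$ and $|s-t|>d$ separately, we find that
$$\Phi(s)-\Phi(t)\leq\frac{\delta\mu}4+\frac K2(s-t)^2,\qquad s,t\in[0,1].$$
Put $s=\E[f|Y]$ and $t=\E[g|Y]$, which have the same mean, and take expectations. Since $\E\big[(\E[f-g|Y])^2\big]\leq\E[(f-g)^2]$, the left side of~\eqref{eq:stability} is at most $\frac{\delta\mu}4+\frac K2\E[(f-g)^2]$. Now~\eqref{eq:stability} follows from~\eqref{eq:lower}.
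\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sdpi}]
Write $\eta=\eta_\Phi(X,Y)$. Applying~\eqref{eq:ribbon} to functions of $X$ alone shows that $\eta\leq(1-\lambda_1)/\lambda_2$ at every point of the ribbon with $\lambda_2\neq0$. Conversely, inserting $H_\Phi(\E[g|Y])\leq\eta H_\Phi(g)$ in~\eqref{eq:stability} gives
$$(K-\eta)H_\Phi(\E[f|X])+H_\Phi(\E[f|Y])\leq(K+\delta)H_\Phi(f).$$
Thus $(\lambda_1,\lambda_2)=\big(\frac{K-\eta}{K+\delta},\frac1{K+\delta}\big)$ lies in $\fR_\Phi(X,Y)$. At this point $(1-\lambda_1)/\lambda_2=\eta+\delta$, and $\delta>0$ is arbitrary.
\end{proof}

\section{Summary of the results}

We characterized the $\Phi$-ribbon by Jensen's inequality for the function $J=\Phi(s)-\sum_i\lambda_iT(s,t_i)$. In this form, tensorization is the inequality applied twice, and data processing follows from the convexity of $J$ in each pair $(s,t_i)$. This proves the theorem of Beigi and Gohari for all $\Phi\in\mathscr F$ and all $k$ without conditional $\Phi$-entropies. The known dual descriptions of the HC~ribbon and of the maximal correlation ribbon are special cases of the characterization. Separately, a two-sided bound on $\Phi''$ gave a short proof of the formula for the strong data processing constant on an arbitrary interval.

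\end{document}
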